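\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\let\phi\varphi
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{From one nowhere-zero flow to exponentially many}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Dvo\v{r}\'ak, Mohar, and \v{S}\'amal proved that the classical existence theorems for nowhere-zero
  $\ZZ_3$-, $\ZZ_4$-, and $\ZZ_6$-flows can be strengthened to give exponentially many flows.
  We derive all three results, with better bounds, from one short counting lemma.
  The argument needs only a single flow and the number of edges, and it works for any prescribed boundary.
\end{abstract}

\section{Introduction}

Loops and parallel edges are allowed. We write $n$ and $m$ for the numbers of vertices and edges of the graph~$G$
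under discussion, and we fix an arbitrary orientation of~$G$. For an abelian group~$\Gamma$ and a mapping
$\phi:E(G)\to\Gamma$, put
$$
  \partial\phi(v)=\sum_{e\in\delta^+(v)}\phi(e)-\sum_{e\in\delta^-(v)}\phi(e),
$$
where $\delta^+(v)$ and $\delta^-(v)$ consist of the edges leaving and entering~$v$.
A function $\beta:V(G)\to\Gamma$ whose values sum to zero is a \emph{boundary}; every $\partial\phi$ is one.
We call $\phi$ a \emph{$\beta$-flow} if $\partial\phi=\beta$, and a \emph{$\Gamma$-flow} if $\partial\phi=0$.
It is \emph{nowhere-zero} if it does not take the value~$0$.
A one-vertex graph has exactly $(|\Gamma|-1)^m$ nowhere-zero $\Gamma$-flows, so in statements about
edge-connectivity we assume $n\ge2$.

Jaeger~\cite{Jaeger} showed that 4-edge-connected graphs have nowhere-zero $\ZZ_2^2$-flows.
The corresponding existence theorems for $\ZZ_2\times\ZZ_3$ and $\ZZ_3$ read as follows
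(see~\cite{DN} for a one-page proof of the first).

\begin{theorem}[Seymour~\cite{Seymour}]\label{thm:seymour}
If $G$ is $2$-edge-connected, then it admits a nowhere-zero $\ZZ_2\times\ZZ_3$-flow.
\end{theorem}

\begin{theorem}[Lov\'asz, Thomassen, Wu, and Zhang~\cite{LTWZ}]\label{thm:ltwz}
If $G$ is $6$-edge-connected, then it admits a nowhere-zero $\beta$-flow for every boundary $\beta:V(G)\to\ZZ_3$.
\end{theorem}

Our subject is the counting version of these results.

\begin{theorem}[Dvo\v{r}\'ak, Mohar, and \v{S}\'amal~\cite{DMS}]\label{thm:main}
Let $G$ be a graph with $n\ge2$.
\begin{itemize}
  \item[\rm(a)] The number of nowhere-zero $\ZZ_2\times\ZZ_3$-flows is at least $2^{2(m-n)/9}$ if $G$ is
    $2$-edge-connected, and at least $2^{n/7}$ if $G$ is $3$-edge-connected.
  \item[\rm(b)] If $G$ has two edge-disjoint spanning trees, in particular if it is $4$-edge-connected, then the number of
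    nowhere-zero $\ZZ_2^2$-flows is at least $\max\{2^{n/250},3^{m-2n+2}\}$.
  \item[\rm(c)] If $G$ is $6$-edge-connected, then the number of nowhere-zero $\ZZ_3$-flows is at least $2^{(n-2)/12}$.
    If also $\Delta(G)\le7$, this bound holds even when nonzero values with $\partial\phi(v)=0$ are prescribed on the
    edges at one vertex~$v$.
\end{itemize}
\end{theorem}

The proofs in~\cite{DMS} are unrelated to one another. Part~(a) rests on covers by chains and on Mader's splitting lemma,
and part~(b) on exchanges between spanning trees. Part~(c) is an induction with five cases, completed by Cai's theorem on
minimally edge-connected graphs. The closest later work is by DeVos, Langhede, Mohar, and \v{S}\'amal~\cite{DLMS}.
Starting from the theorems of Seymour and Jaeger, they gave short proofs of the bound $2^{(m-n)/3}$ in~(a), by a reduction to
cubic graphs, and of the bound $2^{n/3}$ for 4-edge-connected graphs in~(b). They did not treat~(c), and we know of no
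proof of it other than the original one.

We prove all of Theorem~\ref{thm:main} by one method. For each of the three groups we show that a graph with one
nowhere-zero $\beta$-flow has many, provided only that it has enough edges. Connectivity then serves to supply the
first flow and to bound $m$ from below. Apart from suppressing vertices of degree two in~(a), the counting involves no graph reductions.

In Section~\ref{sec:6} we obtain $2^{3(3m-4n+4)/10}$ flows for $\ZZ_2\times\ZZ_3$.
Since the boundary is arbitrary, this also settles the $\ZZ_6$ case of a conjecture from~\cite{DLMS}.
In Section~\ref{sec:4} we obtain $3^{m-3(n-1)/2}$ flows for $\ZZ_2^2$, which contains both bounds of~(b).
In Section~\ref{sec:3} we obtain $2^{m-2(n-1)}$ flows for~$\ZZ_3$. This replaces the bounds of~(c) by $2^{n+2}$ and
$2^{n-2}$, the latter being best possible, and it answers the question of~\cite{DMS} whether (c) holds for $\beta$-flows.

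It remains to present the tool. The first lemma is a weak form of a theorem of Alon and F\"uredi~\cite{AF}. This form is
due to Bosek et al.~\cite{BGGSZ}, who used it to count colorings. We include the proof.

\begin{lemma}\label{l:af}
Let $s\ge2$, let $L_1,\dots,L_m$ be subsets of a field with $1\le|L_i|\le s$, and put $w=\sum_i(|L_i|-1)$.
If a polynomial $P$ of degree at most~$d$ is nonzero at some point of $L_1\times\dots\times L_m$, then it is nonzero at
no fewer than $s^{(w-d)/(s-1)}$ such points.
\end{lemma}

\begin{proof}
We use induction on~$m$; for $m=0$ the bound is at most~$1$. Let $k=|L_m|$. Reducing $P$ modulo $\prod_{a\in L_m}(x_m-a)$
keeps its values on the grid and does not raise its degree. So we may write $P=\sum_{i<k}P_i\,x_m^i$, where $P_i$ is a
polynomial in $x_1,\dots,x_{m-1}$ of degree at most $d-i$.

Take the largest $j$ for which $P_j$ is nonzero somewhere on $L_1\times\dots\times L_{m-1}$. By induction, there are at least
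$s^{(w-k+1-d+j)/(s-1)}$ points of this grid where $P_j\ne0$. At each of them $P$ becomes a polynomial in $x_m$ of degree
exactly~$j$, so it is nonzero for at least $k-j$ elements of~$L_m$. Finally, $y\ge s^{(y-1)/(s-1)}$ for $1\le y\le s$, as the
right side is convex and equality holds at both ends. Taking $y=k-j$ and multiplying gives the claim.
\end{proof}

\begin{lemma}\label{l:count}
Let $\FF$ be a field with $q$ elements and let $s\ge2$. Give each edge $e$ of~$G$ a list $L_e\subseteq\FF$ with at most $s$
elements, and put $w=\sum_e(|L_e|-1)$. If some $\beta$-flow takes all its values from the lists, then the number of such
$\beta$-flows is at least
$$
  s^{(w-(q-1)(n-1))/(s-1)}.
$$
\end{lemma}

\begin{proof}
Fix a vertex~$u$. As $\beta$ is a boundary, the equation $\partial x(u)=\beta(u)$ follows from the equations at the other
vertices. Since $a^{q-1}=1$ for all nonzero $a\in\FF$, the polynomial
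$$
  P(x)=\prod_{v\ne u}\Bigl(1-\bigl(\partial x(v)-\beta(v)\bigr)^{q-1}\Bigr)
$$
in the variables $x(e)$, $e\in E(G)$, is nonzero exactly at the $\beta$-flows. Its degree is at most $(q-1)(n-1)$,
and Lemma~\ref{l:af} applies.
\end{proof}

Lemma~\ref{l:count} is an instance of Warning's second theorem with restricted variables, due to Clark, Forrow, and
Schmitt~\cite{CFS}. For $q=3$ and $s=2$ it amounts to Olson's bound on the number of zero-sum subsequences~\cite{Olson}.
Algebraic arguments of this kind were applied to degrees of subgraphs by Alon, Friedland, and Kalai~\cite{AFK}.
What we add is the application to counting flows, including the passage to the group of order six, which carries no field structure.

\section{$\ZZ_2\times\ZZ_3$-flows}\label{sec:6}

We identify $\ZZ_2\times\ZZ_3$ with $\ZZ_6$ and sort the edges by their flow value up to sign. If any of the three classes
is small, the flow can be changed in many ways. The use of the cycle space below comes from~\cite[Lemma~3.1]{DLMS}; see
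also~\cite{HS}. The same three classes were used by Esperet et al.~\cite{EHL} to find one cycle along which a flow can be changed.

\begin{theorem}\label{thm:6}
Let $\beta:V(G)\to\ZZ_6$. If $G$ has a nowhere-zero $\beta$-flow, then it has at least $2^{3(3m-4n+4)/10}$ of them.
\end{theorem}

\begin{proof}
Let $\phi$ be one of these flows and let $N$ be their number. Put $r=m-n+1$, and for $a=1,2,3$ let $m_a$ be the number of
edges with $\phi(e)=\pm a$.

The edges with $\phi(e)\ne\pm a$ form a graph whose binary cycle space has dimension at least $r-m_a$. Split a member $C$ of this
space into edge-disjoint cycles and send $a$ additional units around each. This changes $\phi$ by $\pm a$ on~$C$ and nowhere
else, so the result is a nowhere-zero $\beta$-flow that determines~$C$. Hence
\begin{equation}\label{eq:cycles}
  N\ge2^{r-m_a}.
\end{equation}

For $a=2$ we can do better. If $\psi$ is a $\ZZ_3$-flow, then $\phi+2\psi$ is a $\beta$-flow, where multiplication by~$2$
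embeds $\ZZ_3$ in~$\ZZ_6$. It is nonzero on every edge where $\phi$ is odd, and each of the other $m_2$ edges forbids exactly one
value of~$\psi$. The choice $\psi=0$ is allowed, so Lemma~\ref{l:count} with $q=s=3$ and $w=2m-m_2$ gives
\begin{equation}\label{eq:three}
  N\ge3^{r-m_2/2}.
\end{equation}

Let $\lambda=\log_2N\ge0$. By~\eqref{eq:cycles} we have $m_1,m_3\ge r-\lambda$. By~\eqref{eq:three} and $\log_23>\frac32$ we have
$m_2\ge2r-\frac43\lambda$. Adding these yields $m\ge4r-\frac{10}3\lambda$, that is, $\lambda\ge\frac3{10}(3m-4n+4)$.
\end{proof}

As $\frac3{10}>\frac29$ and $\frac3{20}>\frac17$, the next statement implies Theorem~\ref{thm:main}(a).

\begin{corollary}\label{cor:6}
The number of nowhere-zero $\ZZ_2\times\ZZ_3$-flows of $G$ is at least $2^{3(m-n)/10}$ if $G$ is $2$-edge-connected, and at
least $2^{3n/20}$ if $G$ is $3$-edge-connected.
\end{corollary}

\begin{proof}
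A flow exists by Theorem~\ref{thm:seymour}, which is enough when $G$ is a cycle. Otherwise suppress all vertices of degree two;
this preserves both $m-n$ and the number of flows. Now $2m\ge3n$, so $3m-4n\ge m-n$, and Theorem~\ref{thm:6} gives the first
bound. The second follows from it, since $m-n\ge n/2$ in a 3-edge-connected graph.
\end{proof}

We add two remarks that are not needed for Theorem~\ref{thm:main}.
First, the slightly larger constant $\frac13$ of~\cite{DLMS} can also be reached without passing to cubic graphs.
Let $\beta=0$ and let $G$ have minimum degree at least three. The edges with odd $\phi(e)$ form an even subgraph~$S$. Its degree
at each vertex~$v$ is at most $2\deg(v)-4$, so $|E(S)|\le2(m-n)$. Following~\cite{DLMS}, split $S$ into cycles and send $0$, $2$,
or $4$ units around all of them. Each edge of $S$ gets the value~$3$ in exactly one of the three resulting flows. Thus one of them has
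$m_3\le\frac23(m-n)$, and \eqref{eq:cycles} gives $N\ge2^{(m-n)/3+1}$.

Second, let $G$ be 3-edge-connected, let $|\Gamma|\ge6$, and let $f:E(G)\to\Gamma$. Jaeger, Linial, Payan, and
Tarsi~\cite{JLPT} proved that some $\Gamma$-flow $\phi$ differs from $f$ on every edge. Conjecture~1.10 of~\cite{DLMS} asserts that there are
exponentially many such flows, and it is proved there for all groups except $\ZZ_6$ and~$\ZZ_7$. The condition says that $\phi-f$
is a nowhere-zero $(-\partial f)$-flow. Hence Theorem~\ref{thm:6} gives at least $2^{3n/20}$ such flows for~$\ZZ_6$, and
Lemma~\ref{l:count} with $q=7$ and $s=6$ gives at least $6^{m-6(n-1)/5}\ge6^{3n/10}$ for~$\ZZ_7$. So the conjecture holds.

\section{$\ZZ_2^2$-flows}\label{sec:4}

\begin{theorem}\label{thm:4}
Let $\beta:V(G)\to\ZZ_2^2$. If $G$ has a nowhere-zero $\beta$-flow, then it has at least $3^{m-3(n-1)/2}$ of them.
\end{theorem}

\begin{proof}
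View $\ZZ_2^2$ as the additive group of $\FF_4$ and apply Lemma~\ref{l:count} with $L_e=\FF_4\setminus\{0\}$, $s=3$, and $w=2m$.
\end{proof}

\begin{corollary}\label{cor:4}
If $G$ has two edge-disjoint spanning trees, then it has at least $3^{m-2n+2}\cdot3^{(n-1)/2}$ nowhere-zero $\ZZ_2^2$-flows.
\end{corollary}

\begin{proof}
One flow comes from Jaeger's argument~\cite{Jaeger}. If $T_1,T_2$ are the trees, then the sum $\phi_i$ of all fundamental cycles
of~$T_i$ is a $\ZZ_2$-flow that equals~$1$ outside~$T_i$, and so $(\phi_1,\phi_2)$ is nowhere-zero. Now use Theorem~\ref{thm:4}.
\end{proof}

The first factor is at least~$1$ because $m\ge2n-2$, and the second exceeds $2^{n/250}$ for $n\ge2$.
By the theorem of Nash-Williams~\cite{NW} and Tutte~\cite{Tutte}, 4-edge-connected graphs contain two edge-disjoint spanning trees.
This proves Theorem~\ref{thm:main}(b). For 4-edge-connected graphs $m\ge2n$, so the bound is at least $3^{(n+3)/2}$.

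\section{$\ZZ_3$-flows}\label{sec:3}

\begin{theorem}\label{thm:3}
Let $\beta:V(G)\to\ZZ_3$. If $G$ has a nowhere-zero $\beta$-flow, then it has at least $2^{m-2(n-1)}$ of them.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:count} with $q=3$, $L_e=\{1,-1\}$, $s=2$, and $w=m$.
\end{proof}

A 6-edge-connected graph has $m\ge3n$. Together with Theorem~\ref{thm:ltwz}, this already gives the first assertion of
Theorem~\ref{thm:main}(c) in a stronger form.

\begin{corollary}\label{cor:3}
If $G$ is $6$-edge-connected, then it has at least $2^{n+2}$ nowhere-zero $\beta$-flows for every boundary $\beta:V(G)\to\ZZ_3$.
\end{corollary}

For the second assertion we again need just one flow, now with prescribed values at a vertex. As in~\cite{DMS}, it comes from the
precise form of Theorem~\ref{thm:ltwz}. We regard a mapping $E(G)\to\{1,-1\}$ as an orientation, with $-1$ meaning that the edge
is reversed. For $X\subseteq V(G)$, let $\deg(X)$ count the edges with exactly one end in~$X$. Given~$\beta$, let
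$t(X)\in\{0,1,2,3\}$ be the least absolute value of an integer congruent to $\sum_{x\in X}\beta(x)$ modulo~$3$ and to $\deg(X)$ modulo~$2$.

\begin{theorem}[{\cite[Theorem~3.1]{LTWZ}}]\label{thm:extend}
Let $G$ be a loopless graph with $n\ge3$, let $\beta:V(G)\to\ZZ_3$ be a boundary, and let $v\in V(G)$. Suppose that
$\deg(\{v\})\le4+t(\{v\})$, and that $\deg(X)\ge4+t(X)$ whenever $\emptyset\ne X\subsetneq V(G)\setminus\{v\}$.
Then any orientation of the edges at~$v$ that has boundary $\beta(v)$ at~$v$ extends to a nowhere-zero $\beta$-flow.
\end{theorem}

The following consequence is known (see Han, Lai, and Li~\cite{HLL}); we repeat the short derivation.

\begin{lemma}\label{l:delete}
If $G$ is $6$-edge-connected and $\deg(\{v\})\le7$, then $G-v$ has a nowhere-zero $\gamma$-flow for every boundary
$\gamma:V(G-v)\to\ZZ_3$.
\end{lemma}

\begin{proof}
Loops do not affect boundaries and the case $n=2$ is trivial, so let $G$ be loopless with $n\ge3$. Direct two edges at~$v$ towards~$v$
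and the others away from it. Put $\gamma(v)=0$, and let $\beta$ be $\gamma$ plus the boundary of these directed edges.
Their net outflow at~$v$ is $\deg(\{v\})-4\in\{2,3\}$, and so $\deg(\{v\})=4+t(\{v\})$. For each $X$ as in
Theorem~\ref{thm:extend}, the number $4+t(X)$ is at most~$7$ and has the parity of $\deg(X)\ge6$, so it is at most $\deg(X)$.
Thus the orientation extends to a nowhere-zero $\beta$-flow, whose restriction to $G-v$ is a $\gamma$-flow.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}(c).

\begin{corollary}\label{cor:pre}
Let $G$ be $6$-edge-connected, let $\beta:V(G)\to\ZZ_3$ be a boundary, and let $\deg(\{v\})\le7$. Then any orientation of the edges
at~$v$ that has boundary $\beta(v)$ at~$v$ extends to at least $2^{n-2}$ nowhere-zero $\beta$-flows.
\end{corollary}

\begin{proof}
Let $\gamma$ be $\beta$ minus the boundary of the oriented edges. Since $\gamma(v)=0$, it restricts to a boundary on $G-v$, and the
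extensions are exactly the nowhere-zero $\gamma$-flows of $G-v$. There is one by Lemma~\ref{l:delete}.
The number $m'$ of edges of $G-v$ satisfies $2m'\ge6(n-1)-7$, whence $m'\ge3n-6$. By Theorem~\ref{thm:3}, there are at least
$2^{m'-2(n-2)}\ge2^{n-2}$ extensions.
\end{proof}

This bound is attained for every $n\ge3$. Triple each edge of an $n$-cycle, let $\beta=0$, and direct all six edges at~$v$ away
from~$v$. In an extension, each of the other $n-2$ triples must point in a single direction, and these directions are arbitrary.

\section*{Future work}

The best exponential rates, asked for in~\cite{DMS}, remain unknown. Our results show that the base is at least $2$ for
$\ZZ_3$-flows in 6-edge-connected graphs and at least $\sqrt3$ for $\ZZ_2^2$-flows in 4-edge-connected graphs.

For a field of order $q\ge3$, Lemma~\ref{l:count} turns one nowhere-zero $\beta$-flow into at least
$(q-1)^{m-(q-1)(n-1)/(q-2)}$. Does this hold for every abelian group of order~$q$? For $\ZZ_6$ it would lower the threshold
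$m>\frac43(n-1)$ of Theorem~\ref{thm:6} to $m>\frac54(n-1)$. One cannot go further: the values $1,2,3,4,5$ on a directed 5-cycle
form the only nowhere-zero flow with their boundary, and the same is true when copies of this cycle are glued together at one vertex.

\end{document}
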